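# A short proof of the Its–Kozlowski asymptotics for determinants with shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Its and Kozlowski found the limit, with relative error $O(1/x)$, of the ratio between the Fredholm determinants of a shifted sine kernel and a generalized sine kernel. Their proof rests on the nonlinear steepest descent analysis of a matrix Riemann–Hilbert problem. We prove the full theorem directly, from a Neumann series, an explicit approximate solution and the Cauchy–Schwarz inequality.

## 1. Introduction

Let $J=[a,b]$ and let $c\neq0$ be real. Let $F$ and $p$ be holomorphic near $J$, with $|F|<1$ and $p'>0$ on $J$. The function $F$ may be complex-valued. Put $E(\lambda)=e^{ixp(\lambda)/2}$, and consider the operators on $L^2(J)$ with kernels

$$
S(\lambda,\mu)=\frac{icF(\lambda)}{2\pi i(\lambda-\mu)}\left\{\frac{E(\lambda)/E(\mu)}{\lambda-\mu+ic}+\frac{E(\mu)/E(\lambda)}{\lambda-\mu-ic}\right\},
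$$

$$
\widetilde S(\lambda,\mu)=F(\lambda)\,\frac{E(\lambda)/E(\mu)-E(\mu)/E(\lambda)}{2\pi i(\lambda-\mu)} .
$$

Let $\Gamma$ be a simple counterclockwise loop around $J$ in the strip $|\operatorname{Im}z|<|c|/2$. For $\sigma=\pm1$ define

$$
\alpha(z)=\exp\left\{\int_J\frac{\log(1+F(\mu))}{z-\mu}\,\frac{d\mu}{2\pi i}\right\},\qquad
U_\sigma(y,z)=\frac{\bigl(\alpha(z-i\sigma c)/\alpha(y)\bigr)^{\sigma}}{2\pi i\,(y-z+i\sigma c)} .
$$

The kernels $U_\pm$ act on $L^2(\Gamma)$ by integration with respect to $dz$.

**Theorem** (Its–Kozlowski [1]). *As $x\to+\infty$,*

$$
\frac{\det(I+S)}{\det(I+\widetilde S)}=\det\nolimits_\Gamma(I+U_+)\,\det\nolimits_\Gamma(I+U_-)\,\bigl(1+O(x^{-1})\bigr).
$$

### Previous proofs

The simplest earlier proof that I know is the original one [1], also presented in [4, §4.1.1]. It expresses the ratio through the solution of the $2\times2$ Riemann–Hilbert problem attached to $\widetilde S$. It then quotes the asymptotics of that solution from Kitanine, Kozlowski, Maillet, Slavnov and Terras [3]. The analytic work lies in the quoted result, which uses the Deift–Zhou method with confluent hypergeometric parametrices at $a$ and $b$.

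Its and Kozlowski later gave a second derivation [2], by steepest descent for an operator-valued Riemann–Hilbert problem. Its stated range, $|\arg(1+F)|<\pi$, is larger, and its error is $o(1)$. That larger range is not treated here. A third route, through multidimensional Natte series, is mentioned in [1] and described there as much more complicated.

### What is new

The contribution is a proof of the theorem, with all its hypotheses and its error term unchanged, that uses no result from [1–4]. It needs no matrix or operator Riemann–Hilbert problem, no parametrices and no special functions. Three observations replace them.

1. The operator $\widetilde S$ is $F$ times a contraction, even in the weighted spaces suited to the endpoint behaviour of $\alpha$. A Neumann series therefore bounds $(I+\widetilde S)^{-1}$ uniformly in $x$.
2. The equations we need to solve have explicit approximate solutions, with residuals of norm $O(x^{-1/2})$.
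3. These errors enter the determinant only quadratically.

The proof also shows that none of the four determinants in the theorem vanishes.

The individual tools are classical. Factoring out $I+\widetilde S$ and passing to the loop $\Gamma$ is the idea of [1]; here it takes one use of $\det(I+XY)=\det(I+YX)$. Lemma 1 is M. Riesz's squaring argument with a weight of Helson–Szegő type [6]. The approximate solution comes from Carleman's method for scalar singular integral equations [5].

### Conventions and standard facts

The letters $\sigma,\tau$ denote signs $\pm1$. Implied constants never depend on $x\ge1$. Adding a constant to $p$ does not change the kernels, so we take $p$ real on $J$. Then $|E|=1$ on $J$. Put

$$
q=\max_J|F|<1,\qquad k_z(\lambda)=\frac1{\lambda-z},\qquad \langle f,g\rangle=\int_Jfg\,d\lambda .
$$

The pairing is bilinear. Functions on $J$ are extended by zero to $\mathbb R$. In identities on $J$, functions on $\mathbb R$ are restricted to $J$. For a function holomorphic off $J$, the subscripts $\pm$ denote its boundary values from above and below.

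We use two sets of textbook facts.

*Cauchy integrals.* Let

$$
\mathcal Cf(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{f(\mu)\,d\mu}{\mu-z},\qquad Hf(\lambda)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(\mu)\,d\mu}{\lambda-\mu}.
$$

Then $P_\sigma f:=\sigma(\mathcal Cf)_\sigma=\frac12(f+i\sigma Hf)$ is the orthogonal projection of $L^2(\mathbb R)$ onto the frequencies $\sigma\xi>0$. In particular $\int_{\mathbb R}f\,P_\sigma g=\int_{\mathbb R}(P_{-\sigma}f)\,g$.

*Fredholm determinants* [7]. The determinant is multiplicative, is nonzero for invertible operators, and satisfies $\det(I+XY)=\det(I+YX)$. For a continuous kernel bounded by $m$ on curves of total length $\ell$, Hadamard's inequality shows that the Fredholm series is dominated by $\sum_n n^{n/2}(m\ell)^n/n!$.

## 2. A uniform bound for the resolvent

**Lemma 1.** *Let $w(z)=|z-a|^s|z-b|^t$ with $s,t\in(-\frac12,\frac12)$. Then*

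$$
\int_J|Hf|^2w\le\int_J|f|^2w\qquad\text{for } f\in C_c^\infty(a,b), \tag{1}
$$

$$
\int_{\mathbb R}|k_\zeta|^2w\lesssim \frac{w(\zeta)}{|\operatorname{Im}\zeta|}\qquad\text{for }\zeta\notin\mathbb R. \tag{2}
$$

*Proof.* In the upper half-plane let $h(z)=(z-a)^s(b-z)^t$, with principal powers. Its boundary values are $e^{i\pi s}w$ to the left of $J$, $w$ on $J$, and $e^{-i\pi t}w$ to the right of $J$. Hence $\operatorname{Re}h\ge\delta w$ on $\mathbb R$ for some $\delta>0$. Since $s+t<1$, the integral of $h$ against an analytic function of size $O(z^{-2})$ can be closed in the upper half-plane.

It suffices to prove (1) for real $f$. Cauchy's theorem applied to $h\cdot(2\mathcal Cf)^2$ gives

$$
0=\operatorname{Re}\int_{\mathbb R}h\,(f+iHf)^2=\int_J\bigl(f^2-(Hf)^2\bigr)w-\int_{\mathbb R\setminus J}(Hf)^2\operatorname{Re}h .
$$

The last integral is nonnegative, which proves (1).

For (2) we may assume $\operatorname{Im}\zeta>0$. The residue theorem gives

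$$
\delta\int_{\mathbb R}|k_\zeta|^2w\le\operatorname{Re}\int_{\mathbb R}\frac{h(\lambda)\,d\lambda}{(\lambda-\zeta)(\lambda-\bar\zeta)}=\frac{\pi\operatorname{Re}h(\zeta)}{\operatorname{Im}\zeta}\le\frac{\pi w(\zeta)}{\operatorname{Im}\zeta}.\qquad\square
$$

We choose the weight to match $\alpha$:

$$
s=\tfrac1\pi\arg(1+F(a)),\qquad t=-\tfrac1\pi\arg(1+F(b)).
$$

Both exponents lie in $(-\frac12,\frac12)$ because $|F|<1$. For real $F$ the weight is simply $w=1$.

With $\nu=\log(1+F)/(2\pi i)$, we have

$$
\log\alpha(z)=\nu(z)\log\frac{z-a}{z-b}+\int_J\frac{\nu(\mu)-\nu(z)}{z-\mu}\,d\mu ,
$$

and the last term is holomorphic near $J$. The functions $(\nu(z)-\nu(a))\log|z-a|$ and $(\nu(z)-\nu(b))\log|z-b|$ are bounded there. Therefore

$$
\alpha_-=(1+F)\alpha_+\ \text{ on }(a,b),\qquad |\alpha|^2\asymp w\ \text{ near }J. \tag{3}
$$

Write $\|f\|_\sigma^2=\int_{\mathbb R}|f|^2w^\sigma$ and $L_\sigma=L^2(J,w^\sigma d\lambda)$. By Cauchy–Schwarz, $|\int_{\mathbb R} fg|\le\|f\|_{-\sigma}\|g\|_\sigma$.

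We have $\widetilde S=FK$, where $K$ has a continuous symmetric kernel. For either sign $\sigma$,

$$
K=\frac1{2i}\bigl(EHE^{-1}-E^{-1}HE\bigr)=E^{\sigma}P_{-\sigma}E^{-\sigma}-E^{-\sigma}P_{-\sigma}E^{\sigma}. \tag{4}
$$

Apply (1) with the weights $1$, $w$ and $w^{-1}$. Since $|E|=1$, the first formula in (4) and density show that $K$ is a contraction on each of $L^2(J)$, $L_+$ and $L_-$. Thus $I+\widetilde S$ is invertible, and on all three spaces

$$
G:=(I+FK)^{-1}F=\sum_{n\ge0}(-FK)^nF\qquad\text{satisfies}\qquad\|G\|\le\frac q{1-q}. \tag{5}
$$

The three spaces embed continuously in $L^1(J)$, so the sum does not depend on which one is used. Each term of the series is symmetric, so

$$
\langle f,Gg\rangle=\langle Gf,g\rangle\qquad(f\in L_{-\sigma},\ g\in L_\sigma). \tag{6}
$$

## 3. Matrix elements of the resolvent

**Lemma 2.** *Let $Z\subset\mathbb C\setminus J$ be compact. Uniformly for $y,z\in Z$,*

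$$
\langle E^{-\sigma}k_y,\,GE^\sigma k_z\rangle=2\pi i\sigma\,\frac{(\alpha(z)/\alpha(y))^\sigma-1}{y-z}+O(x^{-1}), \tag{7}
$$

$$
\langle E^{\sigma}k_y,\,GE^\sigma k_z\rangle=O(x^{-1/2}). \tag{8}
$$

*At $y=z$ the quotient in (7) is defined by continuity.*

*Proof.* **Step 1: an approximate solution.** The function

$$
\Phi(\zeta)=\sigma\,\frac{(\alpha(z)/\alpha(\zeta))^\sigma-1}{\zeta-z}
$$

is holomorphic off $J$ and vanishes at infinity. By (3), its singularities at $a$ and $b$ have order less than $1/4$. Cauchy's formula therefore gives $\Phi=\mathcal Cu$, where $u=\Phi_+-\Phi_-\in L^2(J)$. In particular, the main term of (7) is $2\pi i\,\Phi(y)=\langle k_y,u\rangle$.

The jump relation in (3) gives

$$
u=Fk_z\Bigl(\frac{\alpha(z)}{\alpha_{-\sigma}}\Bigr)^{\sigma}=\frac{F}{1+F}\,k_z\Bigl(\frac{\alpha(z)}{\alpha_{\sigma}}\Bigr)^{\sigma}. \tag{9}
$$

Thus $|u|\lesssim w^{-\sigma/2}$ and $u\in L_\sigma$. On $J$ we have

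$$
P_{-\sigma}u=-\sigma\Phi_{-\sigma}=k_z-k_z\bigl(\alpha(z)/\alpha_{-\sigma}\bigr)^\sigma,
$$

so $u+FP_{-\sigma}u=Fk_z$. Define the residual $r=P_{-\sigma}(E^{2\sigma}u)$, a function on all of $\mathbb R$. The second formula in (4) yields

$$
(I+FK)E^\sigma u=F\,(E^\sigma k_z-E^{-\sigma}r)\quad\text{on }J. \tag{10}
$$

**Step 2: the residual is small.** Let $T$ be the closed triangle with vertices $a$, $b$ and $\frac{a+b}2+i\sigma\eta$. Let $\gamma$ be the path from $a$ to $b$ along its two slanted sides. Fix $\eta>0$ so small that $T$ misses $Z$ and lies in a neighbourhood of $J$ where $F$ and $p$ are holomorphic, $|F|<1$, (3) holds, and $\operatorname{Re}p'\ge\kappa>0$.

Integrating $p'$ vertically from $J$ gives $\sigma\operatorname{Im}p(\zeta)\ge\kappa|\operatorname{Im}\zeta|$ on $T$. The last expression in (9) continues $u$ holomorphically into $T$, and there

$$
|E^{2\sigma}(\zeta)u(\zeta)|\lesssim e^{-\kappa x|\operatorname{Im}\zeta|}\,w(\zeta)^{-\sigma/2}. \tag{11}
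$$

Now $r$ is $-\sigma$ times the boundary value of $\mathcal C(E^{2\sigma}u)$ from the side opposite to $T$. We may therefore move the path of integration from $J$ to $\gamma$:

$$
r(\lambda)=\frac{\sigma}{2\pi i}\int_\gamma E^{2\sigma}(\zeta)u(\zeta)\,k_\zeta(\lambda)\,d\zeta,\qquad\lambda\in\mathbb R\setminus\{a,b\}.
$$

Apply Minkowski's integral inequality, using (11) and the bound (2) for the weight $w^\sigma$. The powers of $w(\zeta)$ cancel, leaving

$$
\|r\|_\sigma\lesssim\int_\gamma e^{-\kappa x|\operatorname{Im}\zeta|}\,\frac{|d\zeta|}{|\operatorname{Im}\zeta|^{1/2}}\lesssim\int_0^\infty e^{-\kappa xv}\frac{dv}{\sqrt v}\lesssim x^{-1/2}. \tag{12}
$$

On $\gamma$, the function $k_y$ is bounded and

$$
w(\zeta)^{-\sigma/2}\lesssim|\zeta-a|^{-1/4}|\zeta-b|^{-1/4}\le|\operatorname{Im}\zeta|^{-1/2}.
$$

So the same deformation and the same integral give

$$
\langle k_y,E^{2\sigma}u\rangle=O(x^{-1/2}). \tag{13}
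$$

**Step 3: pairing.** Both sides of (10) lie in $L_\sigma$. Applying $(I+FK)^{-1}$ gives

$$
GE^\sigma k_z=E^\sigma u+GE^{-\sigma}r. \tag{14}
$$

Pair this with $E^\sigma k_y$, which is bounded in $L_{-\sigma}$. Then (5), (12) and (13) give (8).

For (7), let $\tilde u$ and $\tilde r=P_\sigma(E^{-2\sigma}\tilde u)$ be the functions of Step 1 with $(\sigma,z)$ replaced by $(-\sigma,y)$. They satisfy

$$
GE^{-\sigma}k_y=E^{-\sigma}\tilde u+GE^{\sigma}\tilde r,\qquad\|\tilde r\|_{-\sigma}\lesssim x^{-1/2}.
$$

By (14) and the symmetry (6),

$$
\begin{aligned}
\langle E^{-\sigma}k_y,GE^\sigma k_z\rangle-\langle k_y,u\rangle
&=\langle GE^{-\sigma}k_y,\,E^{-\sigma}r\rangle\\
&=\langle E^{-2\sigma}\tilde u,\,r\rangle+\langle GE^\sigma\tilde r,\,E^{-\sigma}r\rangle\\
&=\int_{\mathbb R}\tilde r\,r+\langle GE^\sigma\tilde r,\,E^{-\sigma}r\rangle .
\end{aligned}
$$

In the last line we used $r=P_{-\sigma}r$ on $\mathbb R$ and moved the projection to the other factor. By Cauchy–Schwarz and (5), both terms are $O(\|\tilde r\|_{-\sigma}\|r\|_\sigma)=O(x^{-1})$. $\square$

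## 4. Proof of the theorem

Write $\rho(x)=\det(I+S)/\det(I+\widetilde S)$. The denominator is nonzero by Section 2.

**Step 1: passing to the loop.** Partial fractions give

$$
S=FK+F\sum_\sigma E^\sigma A_\sigma E^{-\sigma},\qquad A_\sigma(\lambda,\mu)=\frac{-\sigma}{2\pi i\,(\lambda-\mu+i\sigma c)}. \tag{15}
$$

By Cauchy's formula, for $\lambda,\mu\in J$,

$$
A_\sigma(\lambda,\mu)=\frac{\sigma}{(2\pi i)^2}\oint_\Gamma k_{z-i\sigma c}(\lambda)\,k_z(\mu)\,dz .
$$

Hence $S=\widetilde S+FXY$, where $Y:L^2(J)\to L^2(\Gamma)^2$ and $X:L^2(\Gamma)^2\to L^2(J)$ are the Hilbert–Schmidt operators

$$
(Yf)_\sigma(y)=\langle E^{-\sigma}k_y,f\rangle,\qquad Xg=\sum_\tau\frac{\tau}{(2\pi i)^2}\oint_\Gamma E^\tau k_{z-i\tau c}\;g_\tau(z)\,dz .
$$

It follows that $\rho(x)=\det(I+GXY)=\det(I+M)$, where $M=YGX$ has the $2\times2$ matrix kernel

$$
M_{\sigma\tau}(y,z)=\frac{\tau}{(2\pi i)^2}\,\langle E^{-\sigma}k_y,\,GE^\tau k_{z-i\tau c}\rangle,\qquad y,z\in\Gamma. \tag{16}
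$$

Put $N_\sigma(y,z)=1/\bigl(2\pi i(y-z+i\sigma c)\bigr)$. Lemma 2, with $Z=\Gamma\cup(\Gamma+ic)\cup(\Gamma-ic)$, says that

$$
M=M_0+x^{-1/2}M_1+x^{-1}M_2,\qquad M_0=\operatorname{diag}(U_+-N_+,\;U_--N_-).
$$

Here $M_1$ is an off-diagonal matrix kernel and $M_2$ is a diagonal one. Both are continuous and bounded uniformly in $x$.

**Step 2: the error is quadratic.** Fix $x$ and consider the entire function

$$
D(\varepsilon)=\det(I+M_0+\varepsilon M_1+\varepsilon^2M_2).
$$

Conjugation by $\operatorname{diag}(1,-1)$ shows that $D$ is even. By Hadamard's bound, $|D|\le B$ on $|\varepsilon|\le1$, with $B$ independent of $x$. The maximum principle applied to $(D(\varepsilon)-D(0))/\varepsilon^2$ gives $|D(\varepsilon)-D(0)|\le2B|\varepsilon|^2$ on that disc. Taking $\varepsilon=x^{-1/2}$, we obtain

$$
\rho(x)=\det(I+M_0)+O(x^{-1}).
$$

The kernel $N_\sigma$ is holomorphic inside $\Gamma$ in both variables, and $U_\sigma$ is holomorphic there in its second variable. By Cauchy's theorem, $U_\sigma N_\sigma=0$. For the same reason, every term of positive order in the Fredholm series of $-N_\sigma$ vanishes. Thus

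$$
I+U_\sigma-N_\sigma=(I+U_\sigma)(I-N_\sigma),\qquad\det(I-N_\sigma)=1,
$$

and so

$$
\rho(x)=\det\nolimits_\Gamma(I+U_+)\,\det\nolimits_\Gamma(I+U_-)+O(x^{-1}). \tag{17}
$$

**Step 3: the limit is not zero.** For $c>0$,

$$
A_\sigma(\lambda,\mu)=\frac1{2\pi}\int_0^\infty e^{-c\xi}e^{i\sigma\xi(\lambda-\mu)}\,d\xi ,
$$

so $0\le A_\sigma\le P_\sigma$ as Fourier multipliers on $L^2(\mathbb R)$. Replacing $c$ by $-c$ turns $A_\sigma$ into $-A_{-\sigma}$, so $-P_{-\sigma}\le A_\sigma\le0$ for $c<0$. In both cases $0\le P_{-\sigma}+A_\sigma\le I$, and this remains true after compression to $L^2(J)$.

By (4) and (15),

$$
S=F\Bigl[\sum_\sigma E^\sigma(P_{-\sigma}+A_\sigma)E^{-\sigma}-I\Bigr].
$$

The bracket is self-adjoint and lies between $-I$ and $I$. Hence $\|S\|\le q$ and $\|(I+S)^{-1}\|\le1/(1-q)$ on $L^2(J)$.

We can therefore exchange the roles of $S$ and $\widetilde S$ in Step 1:

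$$
\frac1{\rho(x)}=\det\bigl(I-Y(I+S)^{-1}FX\bigr).
$$

The kernel here is (16) with $-(I+S)^{-1}F$ in place of $G$, so it is bounded uniformly in $x$. Hadamard's bound gives $1/\rho(x)=O(1)$. The main term in (17) is thus nonzero, and dividing the error by it proves the theorem. $\blacksquare$
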